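\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Uniform Asymptotics}\\[.05in]
{\Large\bf for Skew Young Tableaux}\\[.2in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}
McKay, Morse, and Wilf \cite{mmw} asked how many standard Young tableaux
(SYT) with $n$ cells have a given SYT of shape $\alpha\vdash k$ as a
subtableau. In the notation of \cite[Ch.~7]{ec2}, this number is
$N(n;\alpha)=\sum_{\lambda\vdash n}f^{\lambda/\alpha}$. Let $t_n$ be the
number of involutions in $\fs_n$, and write
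\[ N(n;\alpha)=\frac{t_nf^\alpha}{k!}\,R(n;\alpha). \]
They proved that $R(n;\alpha)\to1$ for fixed $\alpha$. Stanley
\cite[Thm.~2.1]{st} found an exact formula for $N(n;\alpha)$. Combined with
the expansion of $t_n$ due to Moser and Wyman \cite{mw}, it yields a
complete asymptotic series
\begin{equation}\label{eq:series}
 \log R(n;\alpha)\approx\sum_{j\ge3}c_j(\alpha)n^{-j/2}
 \qquad(\alpha\text{ fixed},\ n\to\infty).
\end{equation}
The later asymptotic results known to us \cite{gr,hx,ja,kim} also keep
$\alpha$ fixed. Here we let $\alpha$ grow with $n$.

Put $w(\alpha)=\max(\alpha_1,\alpha'_1)$. In Section~\ref{sec2} we show that
(\ref{eq:series}) remains valid when $k$ is proportional to $n$: for each
$\epsilon>0$ there is a $\delta>0$ such that
\begin{equation}\label{eq:main}
 N(n;\alpha)=\frac{t_nf^\alpha}{k!}\exp\Bigg(\sum_{3\le j<\sqrt n}
 \frac{c_j(\alpha)}{n^{j/2}}+O\big(e^{-\delta\sqrt n}\big)\Bigg)
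\end{equation}
uniformly for $k\le\delta n$ and $w(\alpha)\le(1-\epsilon)\sqrt n$. In
Section~\ref{sec3} we obtain a coarser formula with no hypothesis on
$\alpha$. If $h(u)$ denotes the hook length of the cell $u$, then for all
$n\ge k\geq 1$,
\begin{equation}\label{eq:hook}
 N(n;\alpha)=\frac{t_n}{\prod_{u\in\alpha}\min(h(u),\sqrt n)}\,
 \exp O\Big(\frac{k^2}{n}\log\frac{2n}{k}\Big).
\end{equation}
We also show that the error in (\ref{eq:hook}) has the best possible order,
and that neither restriction on $\alpha$ can be dropped from the theorem
behind (\ref{eq:main}).

Section~\ref{sec4} gives a convergent expansion of $\log f^{\lambda/\alpha}$
whenever $w(\alpha)w(\lambda)$ is at most a small constant times $n$. Call a
partition \emph{balanced} if $w(\alpha)=O(\sqrt{|\alpha|})$. For balanced
shapes this extends the range $k=o(n^{1/3})$ of Dousse and F\'eray \cite{df}
to $k\le\delta n$, and it refines the recent estimate of Teyssier \cite{te}.
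All three results rest on a bound for cumulants of characters, which is
proved in Section~\ref{sec5}.

\section{A uniform expansion of $N(n;\alpha)$.}\label{sec2}
Let $\alpha\vdash k\ge1$, and let $(k)_j=k(k-1)\cdots(k-j+1)$. Define a
linear functional on symmetric functions by
$E_\alpha(g)=(k!/f^\alpha)\langle s_\alpha,e^{p_1}g\rangle$. It vanishes in
degrees greater than $k$, and
\[ E_\alpha(p_\rho)=(k)_j\,\frac{\chi^\alpha(\rho,1^{k-j})}{f^\alpha},
 \qquad \rho\vdash j\le k. \]
Set
\[ V_1=\sum_{r\ge3\text{ odd}}\frac{p_rz^r}{r},\qquad
 V_2=\sum_{r\ge2}\frac{p_r^2z^{2r}}{2r},\qquad
 \Psi(z)=E_\alpha\big(e^{V_1+V_2}\big)=\sum_{j=0}^ka_jz^j. \]
In this notation \cite[Thm.~2.1]{st} reads
\begin{equation}\label{eq:stanley}
 R(n;\alpha)=\sum_{j=0}^ka_j\frac{t_{n-j}}{t_n},\qquad n\ge k.
\end{equation}
Here $a_0=1$, $a_1=a_2=0$, $a_3=E_\alpha(p_3)/3$, $a_4=E_\alpha(p_2^2)/4$,
and $a_5=E_\alpha(p_5)/5$. The coefficients in (\ref{eq:series}) therefore
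begin $c_1=c_2=0$, $c_3=a_3$, $c_4=a_4-\frac32a_3$, and $c_5$ is a linear
combination of $a_3,a_4,a_5$. Our main theorem bounds the coefficients and
the remainders of (\ref{eq:series}).

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $K$ with the following property.
Let $\alpha\vdash k\ge1$, let $J\ge1$ be an integer, and let
\[ L\ge\max\big\{(1+\epsilon)w(\alpha),\ K\sqrt k,\ K\sqrt J\big\},
 \qquad B=1+k^2/L^2. \]
Then $|c_J(\alpha)|\le KBL^J$, and for all $n\ge L^2$,
\[ \Big|\log R(n;\alpha)-\sum_{j<J}c_j(\alpha)n^{-j/2}\Big|
 \le KB\Big(\frac{L}{\sqrt n}\Big)^J+Ke^{-\sqrt n}. \]
\end{theorem}

The key step is to show that $\Psi$ has no zeros in a large disc. (Zero-free
regions play the same role for unitary matrix integrals; see \cite{no}.) If
$E$ is a linear functional on a commutative algebra and $E(1)=1$, then its
\emph{cumulants} are the symmetric multilinear forms $\kappa$ defined by the
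formal identity $\log E(e^V)=\sum_{l\ge1}\kappa(V,\dots,V)/l!$, with $l$
arguments in the $l$th term. Equivalently,
\begin{equation}\label{eq:cumrec}
 E(g_1\cdots g_l)=\sum_{1\in F\subseteq\{1,\dots,l\}}
 \kappa(g_a:a\in F)\,E\Big(\prod_{a\notin F}g_a\Big).
\end{equation}

\begin{theorem}\label{thm:cum}
For every $\epsilon>0$ there is a constant $C$ with the following property.
For $\alpha\vdash k\ge1$ put
\[ \theta_\alpha=(1+\epsilon)w(\alpha)+C\sqrt k,\qquad
 |p_\rho|_\alpha=\prod_{i=1}^{\ell(\rho)}\big(Ck\,\theta_\alpha^{\rho_i-1}\big). \]
\textup{(a)} If each $g_a$ is a nonconstant $p_\rho$, and
$|g_a|=|g_a|_\alpha$, then the cumulants of $E_\alpha$ satisfy
\[ |\kappa(g_1,\dots,g_l)|\le(l-1)!\,k^{1-l}\,|g_1|\cdots|g_l|. \]
\textup{(b)} If $\lambda\vdash n\ge k$, then the same bound holds for the
cumulants of $E_\alpha\otimes E_\lambda$, where each $g_a$ is a nonconstant
$p_\rho\otimes p_\nu$ and
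$|p_\rho\otimes p_\nu|=|p_\rho|_\alpha|p_\nu|_\lambda$.
\end{theorem}

We postpone the proof to Section~\ref{sec5}. The theorem is used as follows.
If $V=\sum_gv_gg$ is a combination of such monomials, then the multilinear
expansion of the $l$th term of $\log E(e^V)$ has total absolute value at most
\begin{equation}\label{eq:S}
 kS^l/l,\qquad\text{where }S=k^{-1}\sum_g|v_g|\,|g|.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Assume $\epsilon\le1$ and put $\gamma=\epsilon/20$. Implied constants, and
the positive constants $c$ and $v_0$ below, depend only on $\epsilon$. We take
$K$ large in terms of them.

Apply Theorem~\ref{thm:cum} with $\gamma$ in place of $\epsilon$. Then
$\theta_\alpha\le L/(1+5\gamma)$. For $|z|\le(1+4\gamma)/L$, the contributions
of $V_1$ and $V_2$ to $S$ are $S_1=O(1/L)$ and $S_2=O(k/L^2)$, so $S\le1/2$.
Hence the series $W=\log\Psi$ converges absolutely on this disc. A term of odd
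degree in $z$ has at least one argument from $V_1$, so such terms total at
most $k\sum_l(S^l-S_2^l)/l\le2kS_1$. Thus
\begin{equation}\label{eq:W}
 W(z)=O(B),\qquad W(z)-W(-z)=O(k/L),\qquad |z|\le(1+4\gamma)/L.
\end{equation}

Since $t_m=(2\pi)^{-1/2}\int_{\mathbb R}x^me^{-(x-1)^2/2}dx$, equation
(\ref{eq:stanley}) becomes
\begin{equation}\label{eq:ratio}
 R(n;\alpha)=\frac{I(n^{-1/2})+(-1)^nI(-n^{-1/2})}
 {I_0(n^{-1/2})+(-1)^nI_0(-n^{-1/2})},\qquad
 I(y)=\int_0^\infty\Psi(y/s)\,e^{\varphi(s)/y^2+s/y}\,ds.
\end{equation}
Here $\varphi(s)=\log s-(s^2-1)/2$, and a subscript $0$ on $I$ (or on $F$,
$\Sigma$ below) means that $\Psi$ is replaced by $1$.

For complex $|s-1|\le2\gamma$ and $|y|\le(1+\gamma)/L$, the function
\[ \phi(s,y)=\varphi(s)+ys+y^2W(y/s) \]
is holomorphic and differs from $\varphi(s)$ by $O(1/K)$. We have
$\varphi(1)=\varphi'(1)=0$ and $\varphi''(1)=-2$. So $\phi(\cdot,y)$ has a
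unique critical point near $1$, with a critical value $F(y)=O(1/K)$ that is
holomorphic in $y$. By the inverse function theorem there is a holomorphic
change of variable $s(v,y)$, defined for $|v|\le2v_0$ and with values in
$|s-1|<\gamma$, such that
\[ \phi(s(v,y),y)=F(y)-\frac{v^2}2,\qquad
 \frac{\partial s}{\partial v}=\sum_{m\ge0}e_m(y)v^m=O(1),\qquad
 e_0(y)=\frac1{\sqrt2}+O(1/K). \]
It is real for real $v,y$. Put
\[ \Sigma(y)=\sum_{0\le m<J}(2m-1)!!\,e_{2m}(y)y^{2m}. \]
Cauchy's estimate and $J|y|^2=O(K^{-2})$ give $\Sigma(y)=2^{-1/2}+O(1/K)$ on
the whole disc $|y|\le(1+\gamma)/L$.

Now let $y=\pm n^{-1/2}$. As $\Psi$ has degree at most $k$, (\ref{eq:W}) and
the maximum principle give $|\Psi(y/s)|\le e^{O(B)}\max(1,s^{-k})$ for all
$s>0$. Outside the image of $[-v_0,v_0]$ we have
$\varphi(s)\le-c(1+s+|\log s|)$, while $B/n$, $k/n$ and $|y|$ are $O(1/K)$.
That part of $I(y)$ is therefore $O(e^{-cn/2})$. On $[-v_0,v_0]$ replace
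$\partial s/\partial v$ by its Taylor polynomial of degree $2J-1$, and then
extend the integral to $\mathbb R$. Both steps change the factor multiplying
$e^{nF(y)-nv^2/2}$ by $O(|v/v_0|^{2J})$. We get
\begin{equation}\label{eq:I}
 I(y)=\sqrt{2\pi/n}\;e^{nF(y)}\Big(\Sigma(y)
 +O\big((2J/(v_0^2n))^J\big)+O(e^{-cn/4})\Big).
\end{equation}
Both errors are small when $K$ is large, and the first is $O((L^2/n)^J)$.

For $y=n^{-1/2}$ and real $|s-1|\le\gamma$, the second estimate in
(\ref{eq:W}) gives
\[ \phi(s,y)-\phi(s,-y)=y\big(2s+O(k/L^2)\big)\ge y. \]
Since $F(\pm y)$ are the maxima of $\phi(\cdot,\pm y)$ on this interval, it
follows that $I(-y)/I(y)=O(e^{-\sqrt n})$. The same arguments apply to $I_0$.
Hence (\ref{eq:ratio}) and (\ref{eq:I}) yield
\begin{equation}\label{eq:H}
 \log R(n;\alpha)=H(n^{-1/2})+O\big((L^2/n)^J\big)+O(e^{-\sqrt n}),
\end{equation}
where
\[ H(y)=\frac{F(y)-F_0(y)}{y^2}+\log\frac{\Sigma(y)}{\Sigma_0(y)}. \]
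If $W$ is replaced by $tW$, $0\le t\le1$, then the derivative of the critical
value with respect to $t$ is $y^2$ times a value of $W$. Thus $H$ is
holomorphic and $O(B)$ for $|y|\le(1+\gamma)/L$.

The function $H$ does not depend on $n$. Letting $n\to\infty$ in (\ref{eq:H})
shows that $H(0)=0$ and that the $j$th Taylor coefficient of $H$ is
$c_j(\alpha)$ for $1\le j<2J$. Cauchy's estimate bounds every $j$th
coefficient by $O(BL^j(1+\gamma)^{-j})$, and both assertions follow.
\end{proof}

Let $\ct(\alpha)=\sum_{(i,j)\in\alpha}(j-i)$ be the sum of the contents of
$\alpha$.

\begin{corollary}\label{cor}
For every $0<\epsilon<1$ there is a $\delta>0$ such that the following hold
uniformly for $k\le\delta n$ and $w=w(\alpha)\le(1-\epsilon)\sqrt n$.

\textup{(a)} Formula \textup{(\ref{eq:main})} is valid.

\textup{(b)} We have $\log R(n;\alpha)=O(kw^2n^{-3/2}+k^2w^2n^{-2})$.

\textup{(c)} If $\alpha$ is balanced, then
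$\log R(n;\alpha)=\ct(\alpha)^2/n^2+O(k^2n^{-3/2}+k^4n^{-3})$.
\end{corollary}

\begin{proof}[\bf Proof]
For (a) take $L=(1-\epsilon^2)\sqrt n$ and $J=\lceil\sqrt n\,\rceil$. For (b)
and (c) take $L=\max\{(1+\epsilon)w,3K\sqrt k\}$, which has the order of $w$,
and $J=4$ or $J=6$ respectively. Theorem~\ref{thm:cum} gives $a_3=O(kw^2)$ and
$a_5=O(kw^4)$. Since $E_\alpha(p_2)=2\ct(\alpha)=O(kw)$, it also gives
$a_4=\ct(\alpha)^2+\kappa(p_2,p_2)/4=\ct(\alpha)^2+O(kw^2)$.
\end{proof}

In particular, the formula $N(n;\alpha)\sim t_nf^\alpha/k!$ of \cite{mmw}
holds for all shapes when $k=o(n^{1/2})$, and for balanced shapes when
$k=o(n^{2/3})$. By (c) it fails for $a\times2a$ rectangles with $k$ of order
$n^{2/3}$. We will see below that it also fails for a single row of length
$\sqrt n$.

\section{A hook formula for arbitrary $\alpha$.}\label{sec3}
Put $x=\sqrt n$ and $m=n-k$, and define
\[ G_\alpha=\sum_jg_jx^j,\qquad
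 g_j=\frac1{j!}\sum_{\mu\vdash k-j}f^{\alpha/\mu},\qquad
 Q_\alpha=\prod_{u\in\alpha}\max\Big(1,\frac x{h(u)}\Big). \]
A second formula of Stanley \cite[Thm.~2.2]{st} states that
\begin{equation}\label{eq:second}
 N(n;\alpha)=\sum_j(m)_j\,t_{m-j}\,g_j.
\end{equation}
The recurrence $t_i=t_{i-1}+(i-1)t_{i-2}$ gives
$\sqrt i\le t_i/t_{i-1}\le\sqrt i+1$ by induction. Consequently
\begin{equation}\label{eq:G}
 N(n;\alpha)/t_n=x^{-k}G_\alpha\exp O(k/x+k^2/n),\qquad k\le n/3.
\end{equation}

\begin{theorem}\label{thm:hook}
Formula \textup{(\ref{eq:hook})} holds for all $n\ge k\ge1$ and all
$\alpha\vdash k$, with an absolute implied constant.
\end{theorem}

\begin{proof}[\bf Proof]
Write $\Delta=(k^2/n)\log(2n/k)$. We must show that
$N(n;\alpha)/t_n=x^{-k}Q_\alpha e^{O(\Delta)}$, and we may assume that $n$ is
large. Let $K\ge2$ be the constant of Theorem~\ref{thm:main} for $\epsilon=1$,
and let $c=1/(2K)$. If $k\le cx$, then no hook length exceeds $x$, and
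Theorem~\ref{thm:main} with $J=2$ and $L=2Kk$ gives the result.

Suppose next that $k>n/3$, so that $\Delta$ has order $n$. The diagram of
$\alpha$ splits into at most $2x$ pieces, each a segment of a row or column.
Restricting a skew tableau to these pieces shows that
$G_\alpha\le(e^x)^{2x}$. The hook lengths in each piece are distinct, so also
$1\le Q_\alpha\le(e^x)^{2x}$. Moreover $t_m/t_n\ge(x+1)^{-k}$ and
$(m)_jt_{m-j}/t_n\le e^nx^{j-k}$. By (\ref{eq:second}) we get
$N(n;\alpha)/t_n=x^{-k}e^{O(n)}$, as required.

There remains the case $cx<k\le n/3$. Put $D=k/x$, so that
$\Delta=D^2\log(2x/D)$. By (\ref{eq:G}) it suffices to prove
\[ Q_\alpha\le G_\alpha\le Q_\alpha e^{O(\Delta)}. \]
Naruse's hook formula implies
$f^{\alpha/\mu}\ge|\alpha/\mu|!/\prod_{u\in\alpha/\mu}h(u)$, with hook lengths
taken in $\alpha$ \cite{mpp}. The choice $\mu=\{u\in\alpha:h(u)>x\}$ gives
the lower bound.

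For the upper bound, suppose that $a=\alpha_1>cx$, and let $\bar\alpha$ be
$\alpha$ without its first row. Restriction of tableaux gives
$G_\alpha\le G_{(a)}G_{\bar\alpha}$. The largest term of
$G_{(a)}=\sum_{i\le a}x^i/i!$ is $Q_{(a)}$, so $G_{(a)}\le(2x+3)Q_{(a)}$.
Furthermore,
\[ \log\frac{Q_{(a)}Q_{\bar\alpha}}{Q_\alpha}
 \le\sum_{\substack{1\le j\le a\\ a-j+1\le x}}
 \log\Big(1+\frac{\alpha'_j}{a-j+1}\Big). \]
The terms with $j\le a/2$ total at most $2k/a\le2D/c$. In the other terms
$\alpha'_j\le2D/c$, so they total at most
$\sum_{i\le x}\log(1+2D/(ci))=O(D\log(2x/D))$. Since $c<D<x$, the quantity
$\log(2x+3)$ obeys the same bound. Hence
\[ G_\alpha/Q_\alpha\le(G_{\bar\alpha}/Q_{\bar\alpha})
 \exp O\big(D\log(2x/D)\big). \]
A first column longer than $cx$ is removed in the same way. We repeat this,
keeping the original value of $D$. After at most $D/c$ removals, at a total
cost of $e^{O(\Delta)}$, we reach a shape $\nu$ with $w(\nu)\le cx$. If $\nu$
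is empty we are done. Otherwise its hook lengths are less than $x$, so
$G_\nu/Q_\nu=R(n;\nu)e^{O(\Delta)}$ by (\ref{eq:G}). Finally
$\log R(n;\nu)=O(\Delta)$ by Theorem~\ref{thm:main} with $J=1$ and $L=x$.
\end{proof}

Three examples show the sense in which Theorems~\ref{thm:main} and
\ref{thm:hook} are sharp.

\emph{The error in Theorem~\ref{thm:hook} is attained.} Let $\alpha$ have $d$
rows of length $\lceil2x\rceil$, where $d\ge2$ and $d/x$ is at most a small
constant. With $T=x^{\lfloor x\rfloor}/\lfloor x\rfloor!$ we have
$Q_\alpha=T^d\prod_{i=0}^{d-1}i!/x^i$. For a rectangle, rotating the skew
shapes gives $G_\alpha=\sum_{\nu\subseteq\alpha}f^\nu x^{|\nu|}/|\nu|!$. Put
$s=\lfloor\sqrt{x/d}\rfloor$, and keep only the term with
$\ell_i:=\nu_i+d-i=\lfloor x\rfloor+(d-i)s$. Since
$x^{\ell_i}/\ell_i!\ge Te^{-d}$, we obtain
\[ G_\alpha\ge x^{-\binom d2}\prod_{i<j}(\ell_i-\ell_j)
 \prod_i\frac{x^{\ell_i}}{\ell_i!}\ge s^{\binom d2}e^{-d^2}Q_\alpha. \]
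The error in (\ref{eq:G}) is only $O(d^2)$. So the true error in
(\ref{eq:hook}) has order $d^2\log(x/d)$, which is the order of $\Delta$. This
covers every order of magnitude of $k$ from $\sqrt n$ to $n$.

\emph{Theorem~\ref{thm:main} is false for $\epsilon=0$.} Let $\alpha=(k)$ and
$n=k^2$. The choice $J=1$, $L=k$ would give $R(n;\alpha)=O(1)$. But by
(\ref{eq:G}), $R(n;\alpha)$ has the order of $\sum_j(k)_j/k^j$, which tends to
infinity.

\emph{The condition $L\ge K\sqrt k$ cannot be omitted.} Suppose it could, and
apply the theorem to $a\times a$ squares with $L=1.01a$. Along a subsequence,
$c_j(\alpha)/a^{j+2}$ converges for every $j$. Then
$k^{-1}\log R(n;\alpha)\to g(\xi)$ when $a/\sqrt n\to\xi\in(0,1/1.01)$, where
$g$ is holomorphic in $|\xi|<1/1.01$. If $\xi^2>9/10$, then eventually
$m\le a^2/9$. A random permutation of $j\le m$ letters has a monotone
subsequence of length $a$ with probability at most
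$2\binom ja/a!\le2(e^2/9)^a$. By the RSK algorithm,
$\sqrt{j!/2}\le j!\,g_j\le t_j$ for large $a$. So (\ref{eq:second}) gives
$\log N(n;\alpha)=\frac m2\log(2m/e)+o(k)$, and the hook length formula yields
\[ g(\xi)=\frac{1-\xi^2}{2\xi^2}\log(2-2\xi^2)+\log\xi+\text{const}. \]
By analytic continuation this identity persists as $\xi$ decreases to $0$. Its
right-hand side is then unbounded, a contradiction.

We have not determined the largest possible $\delta$ in Corollary~\ref{cor}.
Outside the range of that corollary we claim only the accuracy of
(\ref{eq:hook}).

\section{Uniform asymptotics of $f^{\lambda/\alpha}$.}\label{sec4}
Let $\lambda\vdash n\ge k$. For $\pi\in\fs_k\subseteq\fs_n$, let $|\pi|$ be
the least number of transpositions with product $\pi$. Define a polynomial
$A(t)$ and numbers $b_j$ by
\[ A(t)=\sum_{\pi\in\fs_k}\frac{\chi^\lambda(\pi)}{f^\lambda}
 \frac{\chi^\alpha(\pi)}{f^\alpha}\,t^{|\pi|},\qquad
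 \log A(t)=\sum_{j\ge1}b_jt^j. \]
Thus $b_j$ involves only permutations with $|\pi|\le j$. For instance,
$b_1=\ct(\lambda)\ct(\alpha)/\binom n2$. By \cite[Thm.~3.1]{st} we have
$f^{\lambda/\alpha}=f^\lambda f^\alpha A(1)/k!$.

\begin{theorem}\label{thm:skew}
There is an absolute constant $K$ such that if
$q:=Kw(\alpha)w(\lambda)/n<1$, then
\[ f^{\lambda/\alpha}=\frac{f^\lambda f^\alpha}{k!}\exp\sum_{j\ge1}b_j,
 \qquad |b_j|\le\frac{kq^j}{j}. \]
\end{theorem}

\begin{proof}[\bf Proof]
Since $A(0)=1$ and $\deg A<k$, it is enough to show that $A(t)\ne0$ for
$|t|\le1/q$. The hypothesis implies $k\le n/K^2$. Grouping permutations by
cycle type gives
\[ A(t)=\sum_\rho\frac{t^{|\rho|-\ell(\rho)}}{z_\rho\,(n)_{|\rho|}}
 E_\alpha(p_\rho)E_\lambda(p_\rho), \]
where $|\rho|\le k$ and $\rho$ has no part equal to $1$. Put $m=n-k+1$. For
$\rho\vdash j\le k$, the definition of $E_\alpha$ shows that
\[ E_\alpha\big(p_\rho\,e^{-p_1}(1-p_1/m)^{-m}\big)
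 =\frac{m(m+1)\cdots(n-j)}{m^{k-j}}E_\alpha(p_\rho)
 =\frac{(n)_k}{m^{k-j}(n)_j}E_\alpha(p_\rho). \]
Hence $(n)_km^{-k}A(t)$ is the value at $z=1$ of the polynomial
$(E_\alpha\otimes E_\lambda)(e^V)$, where
\[ V=\sum_{r\ge2}\frac{z^r}{r}\Big(\frac{p_1^r\otimes1}{m^{r-1}}
 +\frac{t^{r-1}\,p_r\otimes p_r}{m^r}\Big). \]
Apply Theorem~\ref{thm:cum}(b) with $\epsilon=1$, noting that
$\theta_\alpha\le(2+C)w(\alpha)$ and likewise for $\lambda$. For $|z|\le1$ and
$|t|\le1/q$, the quantity $S$ of (\ref{eq:S}) satisfies
\[ S\le C\sum_{r\ge2}\Big(\frac{Ck}m\Big)^{r-1}+\frac{C^2n}m\sum_{r\ge2}
 \Big(\frac{|t|\theta_\alpha\theta_\lambda}m\Big)^{r-1}=O(1/K). \]
For large $K$ the logarithm of our polynomial therefore converges absolutely
at $z=1$, so the polynomial does not vanish there.
\end{proof}

Dousse and F\'eray \cite{df} expand $A(1)$ under the hypothesis $kq\to0$, so
Theorem~\ref{thm:skew} removes a factor of $k$ from their condition. Only the
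value of $K$ can be improved further. Indeed, if $\lambda$ has $a\ge b$ rows
of length $b$ and $\alpha=(b+1)$, then $w(\alpha)w(\lambda)=(1+1/b)n$, while
$f^{\lambda/\alpha}=0$.

For balanced shapes $\alpha\subseteq\lambda$, Dousse and F\'eray conjectured
that $\log A(1)=O(k^{3/2}n^{-1/2})$, and Teyssier \cite{te} recently proved
this. We can now identify the main term: for all balanced
$\alpha\subseteq\lambda$,
\[ f^{\lambda/\alpha}=\frac{f^\lambda f^\alpha}{k!}
 \exp\Big(\frac{2\ct(\lambda)\ct(\alpha)}{n(n-1)}+O(k^2/n)\Big). \]
This follows from Theorem~\ref{thm:skew} when $q\le1/2$. Otherwise $k$ has
order $n$, and it follows from Teyssier's bound.

\section{Cumulants of characters.}\label{sec5}
It remains to prove Theorem~\ref{thm:cum}. For fixed arguments and balanced
shapes, the order of magnitude of these cumulants is known from work of
\'Sniady \cite{sn}; what we need is uniformity in the number and size of the
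arguments. The case $l=1$ implies
$|\chi^\alpha(\pi)|/f^\alpha\le(C'w(\alpha)/k)^{|\pi|}$. F\'eray and \'Sniady
\cite{fs} proved this for $|\pi|=O(w(\alpha))$, and Teyssier \cite{te} proved
it for a class of shapes that includes the balanced ones.

We write $E_\alpha$ as a Gaussian average over a matrix with anticommuting
entries. A commuting analogue appears in \cite{fs}. We then use two standard
methods of fermionic field theory: expansion over trees \cite{br,sw}, and the
realization of anticommuting Gaussian variables by bounded operators
\cite{abdg}. The difficulty is that restricting a matrix to the cells of a
Young diagram can increase its norm by a logarithmic factor. The covariance
(\ref{eq:Gamma}) below is designed to avoid this loss.

A \emph{CAR family} is a finite family of operators on a Hilbert space such
that $c_uc_v+c_vc_u=0$ and $c_uc_v^*+c_v^*c_u=\one_{u=v}$. For a finite array
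$s=(s_{ij})$ of nonnegative numbers, let $\|s\|$ be the norm of the operator
matrix $(s_{ij}c_{ij})$. It does not depend on the CAR family, since such a
family generates a full matrix algebra. This norm is convex in $s$ and is
unchanged by sign changes $c_u\to-c_u$, so it increases with each $s_{ij}$.

\begin{lemma}\label{lem:car}
If $0\le s_{ij}\le1$ and $s$ is supported in $a\geq 1$ rows and $b\geq 1$
columns, then $\|s\|^2\le a+b-1$.
\end{lemma}

\begin{proof}[\bf Proof]
We may take all $s_{ij}=1$. Let $X=(c_{ij})$ be the matrix of annihilation
operators on $\bigwedge(\mathbb C^a\otimes\mathbb C^b)$. Then $XX^*=b-Y$,
where $Y_{ii'}=\sum_jc_{i'j}^*c_{ij}$. On
$\mathbb C^a\otimes\bigwedge^m(\mathbb C^a\otimes\mathbb C^b)$, the operator
$Y$ is the sum of the $m$ transpositions that exchange the first factor
$\mathbb C^a$ with one of the others. This is a Jucys--Murphy element. By
Schur--Weyl duality its eigenvalues are contents of cells in diagrams with at
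most $a$ rows. Hence $Y\ge1-a$.
\end{proof}

Fix $0<\eta<1$. Below $C_0$ denotes absolute constants and $C_1$ denotes
constants depending only on $\eta$; both may change from line to line. Let
$w=w(\alpha)$, and let $d\le\sqrt k$ be the side of the Durfee square of
$\alpha$. Label the $i$th row of $\alpha$ by $\alpha_i-i+\frac12$ and the
$j$th column by $j-\alpha'_j-\frac12$. These labels are the half-integers in
$(-\alpha'_1,\alpha_1)$, each occurring once. Exactly $d$ rows have positive
labels, and exactly $d$ columns have negative labels. From now on we name rows
and columns by their labels. A pair $u=(i,j)$, with $i$ a row and $j$ a
column, is then a cell of $\alpha$ if and only if $i>j$.

Put $b=\max(1,\lfloor\eta w\rfloor)$. Cut the real line at
$0,\pm q_1,\pm q_2,\dots$, where
\[ q_1=\min(d,b),\qquad q_{m+1}=q_m+\min(q_m,b). \]
The resulting intervals that contain a label are called \emph{blocks}. For a
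label $i$ in the block $(q,q+\ell)$ put $x_i=(i-q)/(2\ell)\in(0,\frac12)$. For
$u=(i,j)$ put $\delta_u=x_i-x_j$, and call $u$ \emph{near} if $i$ and $j$ lie
in the same block. A near pair belongs to $\alpha$ if and only if
$\delta_u>0$. Define
\begin{equation}\label{eq:Gamma}
 \Gamma_u(t)=\begin{cases}
 e^{-\delta_ut}\big(\min(e^t,1)-\one_{u\notin\alpha}\big),&u\text{ near},\\
 e^{-|t|}\,\one_{u\in\alpha},&\text{otherwise}.\end{cases}
\end{equation}
Each $\Gamma_u$ is continuous, decays exponentially at $\pm\infty$, and
satisfies $\Gamma_u(0)=\one_{u\in\alpha}$. Define $s_u\ge0$ and $\mu_u(t)$, for
$t\ne0$, by
\[ s_u^2=\frac1{2\pi}\int_{\mathbb R}|\widehat\Gamma_u(\xi)|\,d\xi,\qquad
 \mu_u(t)=\Gamma_u'(t)+\delta_u\Gamma_u(t), \]
where $\widehat\Gamma_u(\xi)=\int\Gamma_u(t)e^{-\mathrm i\xi t}dt$.

\begin{lemma}\label{lem:cov}
\textup{(a)} We have $\sum_us_u^2\le C_0k$.

\textup{(b)} We have
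$\|s\|^2\le\vartheta:=(\sqrt w+\sqrt{2d}+C_0\sqrt{\eta w})^2$.

\textup{(c)} There are numbers $\omega_\beta$, indexed by the blocks, with
$\sum_\beta\omega_\beta^{1/2}\le C_1w^{1/4}$, such that the restriction of $s$
to the rows in $\beta$, or to the columns in $\beta$, has norm at most
$\omega_\beta$.

\textup{(d)} For fixed $t\ne0$, and for $i$ and $j$ ranging over two fixed
blocks, $e^{|t|/2}\mu_{ij}(t)$ is a sum of at most three products
$\phi_1(i)\phi_2(j)$ with $|\phi_1|,|\phi_2|\le1$.
\end{lemma}

\begin{proof}[\bf Proof]
If $u$ is not near, then $s_u=\one_{u\in\alpha}$ and
$\mu_u(t)=(x_i-x_j-\sgn t)e^{-|t|}\one_{u\in\alpha}$, and the indicator depends
only on the two blocks. If $u$ is near, then
\[ \mu_u(t)=e^{(1-\delta_u)t}\one_{t<0}
 =e^{t/2}\,e^{(1/2-x_i)t}\,e^{x_jt}\,\one_{t<0}. \]
This proves (d). It also shows that for near $u$,
\[ \widehat\Gamma_u(\xi)=\frac1{(\delta_u+\mathrm i\xi)(1-\delta_u-\mathrm i\xi)}. \]
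Since $|\delta_u+\mathrm i\xi|\ge|\delta_u\xi|^{1/2}$, we get
$s_{ij}^2\le C_0(\ell/|i-j|)^{1/2}$ within a block of length $\ell$.

Consider the near pairs of one such block. Their values $s_u^2$ sum to at most
$C_0\ell$ along any row or column. If the block is positive, then each of its
rows has length at least $\ell$ in $\alpha$, because that length is at least
$d$ and exceeds the label of the row. The same holds for columns if the block
is negative. This proves (a).

The pairs with $h\le|i-j|<2h$ are covered by two block-diagonal patterns, each
formed from disjoint intervals of length $4h$. By Lemma~\ref{lem:car}, the near
pairs of this kind in our block have norm at most $C_0(\ell/h)^{1/4}h^{1/2}$.
Summing over the powers of two $h\le\ell$ shows that the near part of the
block has norm at most $C_0\sqrt\ell$. Distinct blocks use disjoint rows and
columns, and there are no near pairs if $b=1$. So the whole near part of $s$
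has norm at most $C_0\sqrt{\eta w}$. The rest of $s$ is bounded by the
indicator of $\alpha$. The Durfee square has norm at most $\sqrt{2d}$. The two
remaining parts of $\alpha$ use disjoint rows and columns, and each has norm at
most $\sqrt w$. This proves (b).

Let $q_\beta$ be the distance from $0$ to the outer endpoint of $\beta$. There
are at most $q_\beta$ rows in $\beta$, and their cells lie in at most
$q_\beta+d$ columns. The same is true with rows and columns exchanged. So we
can take $\omega_\beta=C_0\sqrt{q_\beta+d}$. There are $O(1/\eta)$ blocks of
length $b$, each with $q_\beta\le2w$. For the shorter blocks, $q_\beta$ runs
through a geometric progression $d,2d,4d,\dots$ below $2b$. This proves (c).
\end{proof}

Now take anticommuting variables $\psi_u^a,\bar\psi_u^a$, where $u$ is any pair
and $1\le a\le l$. Given real \emph{times} $\tau_1,\dots,\tau_l$, define a
linear functional on the exterior algebra that they generate by
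\begin{equation}\label{eq:wick}
 \big\langle\psi_{u_1}^{a_1}\bar\psi_{v_1}^{a'_1}\cdots
 \psi_{u_m}^{a_m}\bar\psi_{v_m}^{a'_m}\big\rangle
 =\det\big(\one_{u_p=v_q}\Gamma_{u_p}(\tau_{a'_q}-\tau_{a_p})\big)_{p,q=1}^m.
\end{equation}
Monomials with unequal numbers of $\psi$'s and $\bar\psi$'s have average $0$.
Let $M^a$ be the square matrix, indexed by all labels, with entries
$M^a_{ij}=\psi^a_{ij}$ and $M^a_{ji}=\bar\psi^a_{ij}$ for each row $i$ and
column $j$, and zeros elsewhere. Let $\Pi_\beta$ be the coordinate projection
onto the labels in $\beta$.

\begin{lemma}\label{lem:op}
For any choice of times, the exterior algebra has a representation on a Hilbert
space in which $\langle\cdot\rangle$ is the expectation in a unit vector,
$\|\psi_u^a\|=\|\bar\psi_u^a\|=\sqrt2s_u$, and
\begin{equation}\label{eq:power}
 \sum_{\beta,\beta'}\|\Pi_\beta(M^a)^m\Pi_{\beta'}\|\le C_1\vartheta^{m/2}
 \qquad\text{for all }m\ge1.
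\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
By Fourier inversion, $\Gamma_u(\tau_{a'}-\tau_a)$ is the inner product in
$L^2(d\xi/2\pi)$ of
\[ y_u^a=|\widehat\Gamma_u|^{1/2}e^{\mathrm i\xi\tau_a}
 \quad\text{and}\quad
 z_u^{a'}=\widehat\Gamma_u|\widehat\Gamma_u|^{-1/2}e^{\mathrm i\xi\tau_{a'}}. \]
Both vectors have length $s_u$ (take them to be $0$ if $s_u=0$). Use the real
part of the inner product, and place vectors with different $u$ in orthogonal
spaces. All these vectors then lie in a real Euclidean space $U$. Let $A(y)$
and $B(y)$ be the annihilation operators for the two summands in
$\bigwedge(U\oplus U)\otimes\mathbb C$, and set
\[ \psi_u^a=A(y_u^a)+B(y_u^a)^*,\qquad \bar\psi_u^a=A(z_u^a)^*-B(z_u^a). \]
These operators anticommute, and by Wick's rule their vacuum expectations are
given by (\ref{eq:wick}).

Fix $a$ and omit it from the notation. For $|\zeta|=1$, each of
\[ \frac{\psi_u}{\sqrt2s_u},\qquad\frac{\bar\psi_u^*}{\sqrt2s_u},\qquad
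 \frac{\zeta\psi_u+\bar\zeta\bar\psi_u^*}{2s_u}\qquad(s_u\ne0) \]
is a CAR family. In the third case the normalization is the parallelogram law
$|\zeta y+\bar\zeta z|^2+|\zeta y-\bar\zeta z|^2=4s_u^2$. The first two families
give the norms of the variables, and show that $\|\Pi_\beta M\|$ and
$\|M\Pi_\beta\|$ are at most $\sqrt2\omega_\beta$. The third shows that
$\|\zeta M+\bar\zeta M^*\|=2\|s\|$, so the numerical radius of $M$ is at most
$\sqrt\vartheta$. Berger's power inequality \cite{pe} says that the numerical
radius of $M^m$ is at most the $m$th power of that of $M$. Since the norm is at
most twice the numerical radius, $\|M^m\|\le2\vartheta^{m/2}$. The summand in
(\ref{eq:power}) is therefore at most $(2\omega_\beta\omega_{\beta'})^{1/2}$ if
$m=1$, and at most $4\omega_\beta\omega_{\beta'}\vartheta^{(m-2)/2}$ if
$m\ge2$. Now apply Lemma~\ref{lem:cov}(c) and $w\le\vartheta$.
\end{proof}

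\begin{proof}[\bf Proof of Theorem~\ref{thm:cum}]
A \emph{word} of length $2m$ is a product
\begin{equation}\label{eq:word}
 M^{a_1}_{i_1i_2}M^{a_2}_{i_2i_3}\cdots M^{a_{2m}}_{i_{2m}i_1},
\end{equation}
whose indices are to be summed alternately over rows and columns. Its factors
are its \emph{letters}. Represent each factor $p_m$ of $g_a$ by the word of
length $2m$ with all superscripts equal to $a$.

The Stanley--F\'eray formula, in the form given in \cite{fs}, states that if
$\pi\in\fs_m$ has cycle type $\rho$, then
\[ E_\alpha(p_\rho)=\sum_{\pi_1\pi_2=\pi}\sgn(\pi_1)\,\mathcal N(\pi_1,\pi_2). \]
Here $\mathcal N(\pi_1,\pi_2)$ counts the maps from $\{1,\dots,m\}$ to the
cells of $\alpha$ for which the column is constant on each cycle of $\pi_1$ and
the row is constant on each cycle of $\pi_2$. The product of the words
representing $p_\rho$ is $\sum\prod_p\psi_{i_pj_p}\bar\psi_{i_{\pi(p)}j_p}$.
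When all times are equal, the term of the determinant (\ref{eq:wick}) indexed
by a permutation $\sigma$ requires that $(i_p,j_p)\in\alpha$, that $j$ be
constant on the cycles of $\sigma$, and that $i$ be constant on the cycles of
$\pi\sigma$. This gives the same sum. Thus at equal times
$\langle\prod_{a\in F}g_a\rangle=E_\alpha(\prod_{a\in F}g_a)$ for every set $F$.

\smallskip
\emph{The expansion.} Start from $\langle g_1\cdots g_l\rangle$ with all times
equal to $0$. Call the superscript $1$ \emph{frozen} and the others
\emph{active}. Give all active superscripts a common time $\tau$, and increase
$\tau$ to infinity. The initial value equals the limit minus the integral of
the derivative. In the limit the determinants factor, giving the average of the
frozen part times $E_\alpha(\prod_{a\text{ active}}g_a)$.

To compute the derivative, fix the summation indices and one term of
(\ref{eq:wick}). This term matches each $\psi_u$ with some $\bar\psi_u$. In each
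active word, the sum of $\delta_u$ over the letters $\psi_u$ equals the sum
over the letters $\bar\psi_u$, since the differences $x_{i_p}-x_{i_{p+1}}$ in
(\ref{eq:word}) add up to $0$. Cancelling the matches between two active
letters leaves
\[ \sum_{\psi_u\text{ frozen},\ \bar\psi_u\text{ active}}\delta_u\;-
 \sum_{\psi_u\text{ active},\ \bar\psi_u\text{ frozen}}\delta_u=0, \]
where both sums run over matches. Differentiation replaces one factor
$\Gamma_u$ by $\Gamma_u'$ for a match of the first kind, or by $-\Gamma_u'$ for
a match of the second kind. By the displayed identity we may write $\mu_u$ in
place of $\Gamma'_u$ throughout.

So the derivative is a sum over \emph{contractions}. A contraction chooses a
letter with frozen superscript $a$ and a letter with active superscript $a'$,
one a $\psi$ and the other a $\bar\psi$. It sets their subscripts equal to a
common $u=(i,j)$, deletes both letters, and inserts the weight
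$\pm\mu_u(\pm(\tau_{a'}-\tau_a))$. The signs do not depend on the summation
indices. What remains of the two words is a path from $j$ to $i$ and a path
from $i$ to $j$. These join into a single word of positive length. We call its
indices $i$ and $j$ \emph{marked}.

In each such term, freeze $a'$ at its current time and repeat the procedure
with the superscripts that are still active. Their words have not been altered,
so the same computation applies. At the end we have an identity of the form
(\ref{eq:cumrec}), in which $F$ is the final frozen set and the coefficient
belonging to $F$ is produced by the same rule from the $g_a$ with $a\in F$.
Since (\ref{eq:cumrec}) determines the cumulants recursively,
$\kappa(g_1,\dots,g_l)$ is the sum of the terms in which all superscripts
become frozen.

In these terms the $l-1$ contractions form a tree $T$ on $\{1,\dots,l\}$. We
have $\tau_1=0$, and times increase away from the root $1$. For a given set of
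contractions, different orders of freezing correspond to disjoint regions of
integration.

\smallskip
\emph{The estimate.} Let $r_a$ be the degree of $g_a$, let $r=\sum r_a$, and
let $q\ge l$ be the number of words at the start. After the contractions there
are $q-l+1$ words, of total length $2(r-l+1)$. Fix the times and use
Lemma~\ref{lem:op}. At most $2(l-1)$ indices are marked, and superscripts can
change along a word only at a marked index. In each word (\ref{eq:word}), mark
$i_1$, $i_2$ and $i_{2m}$ as well.

Assign a block to every marked index, and for each contraction choose one of
the three products in Lemma~\ref{lem:cov}(d). After we extract the factor
$\prod_{aa'\in T}e^{-|\tau_a-\tau_{a'}|/2}$, the sum over the indices factors
over the words. Each marked index now carries a diagonal scalar matrix of norm
at most $1$, supported on its block.

Consider a word with $m\ge2$. For fixed $i_1$ its first and last letters form a
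row vector and a column vector of operators. The product of their norms is at
most $2\sum s_u^2$, summed over the pairs $u$ involving $i_1$. Between them
lies a product of $2m-2$ matrices. Cutting it at the marked indices bounds its
norm by a product of factors $\|\Pi_\beta(M^a)^{m'}\Pi_{\beta'}\|$. These bounds
depend only on the blocks assigned within this word. Sum over $i_1$ and over
those blocks, using Lemma~\ref{lem:cov}(a) and (\ref{eq:power}). The word
contributes at most $C_1^\nu k\vartheta^{m-1}$, where $\nu$ is its number of
marked indices. A word with $m=1$ contributes at most $2\sum_us_u^2\le C_0k$, by
the triangle inequality.

The integrand is thus at most
$C_1^qk^{q-l+1}\vartheta^{r-q}\prod_{aa'\in T}e^{-|\tau_a-\tau_{a'}|/2}$.
Integration gives a factor of at most $2$ for each edge. An edge $aa'$ arises
from at most $2r_ar_{a'}$ contractions, and Cayley's formula gives
$\sum_T\prod_{aa'\in T}r_ar_{a'}=r_1\cdots r_l\,r^{l-2}$. Since
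$r_a\le e^{\eta r_a}/\eta$ and $r^{l-2}\le(l-1)!\,\eta^{1-l}e^{\eta r}$, we
conclude that
\[ |\kappa(g_1,\dots,g_l)|\le(l-1)!\,k^{1-l}\,(C_1k)^q\,
 (e^{2\eta}\vartheta)^{r-q}. \]
If $\eta$ is small and $C$ is large in terms of $\epsilon$, then
$e^{2\eta}\vartheta\le(1+\epsilon)w+C\sqrt k$. This proves (a).

For (b), use one set of variables for $\alpha$ and another for $\lambda$, with
the same times and with zero covariance between the two sets. The expansion is
unchanged, and each contraction joins two words from the same set. A word
belonging to $\lambda$ is bounded with $n$ in place of $k$, and with the value
of $\vartheta$ belonging to $\lambda$. Each contraction therefore divides the
product of the bounds for the words by $k$ or by $n$. As $n\ge k$, the same
estimate follows.
\end{proof}

\end{document}
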